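\documentclass[aps,notitlepage,12pt,tightenlines]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb,amsfonts}

\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\ks}{\kappa_*}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\Fn}{\mathcal{F}_n}
\newcommand{\Str}{\mathcal{S}}

\begin{document}

\title{The $-1/3$ Law for Sharp Bends of Material Lines\\
in Strongly Chaotic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a sharp bend of a material line in a chaotic flow, the stretching is
observed to vary as the $-1/3$ power of the curvature.  This law is proved for
the standard map at every sufficiently large value of its parameter, and for
sine flows of large amplitude in any dimension~$d$.  No randomness is
involved, and the estimates are uniform in time.  The fraction of a growing
line with curvature above~$\kappa$ is found to lie between the
powers~$\kappa^{-2d/(d+1)\pm\varepsilon}$, with~$\varepsilon$ small at large
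amplitude.  Apart from a proportion that vanishes as a power of~$\kappa$, this
part of the line lies on nearly parabolic arcs, along which the law holds
while the curvature falls by a factor of almost~$\kappa$.  Neither torsion nor
the presence of regular islands affects the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

A chaotic flow lengthens a material line exponentially, and in doing so folds
it over and over.  The resulting curvature has been studied in turbulent and
random flows~\cite{Pope1988,Drummond1991,Schekochihin2002} and in
deterministic ones~\cite{Liu1996,Cerbelli2000,Sala2012}.  It is concentrated
in short, sharp bends, and Drummond and M\"unch~\cite{Drummond1991} noticed
that high curvature goes together with weak stretching.

Thiffeault~\cite{Thiffeault2004} gave this anticorrelation a precise form.
Following material lines of the standard map and of a cellular flow, he found
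numerically that the stretching varies along a sharp bend as the $-1/3$ power
of the curvature.  (Tang and Boozer~\cite{Tang1996} had measured nearly the
same exponent on stable manifolds.)  He derived the law from two planar
models, both of which assume that the bend is quadratic.  He also reported
that it sometimes fails in three dimensions, possibly because of torsion, and
left its statistical consequences open.

Later work has filled in the picture.  Leonard~\cite{Leonard2009} showed how a
strong deformation gives a generic bend a universal shape, in three dimensions
as well.  Bentkamp \textit{et al.}~\cite{Bentkamp2022} modeled a long line as
an ensemble of parabolic folds of different ages.  From this they predicted a
power-law tail for the curvature, which they confirmed by simulation and by an
exact calculation for a velocity field that is white in time.

These arguments take it for granted that the bends made by the flow are
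generic.  In a given deterministic flow this is far from clear.  A long line
has exponentially many bends, and the flow is free to fold them again, to
flatten their tips, or to leave them lingering near an island.  For the
standard map, tangencies and islands do occur at arbitrarily large
parameter~\cite{Duarte1994}.  There are rigorous results on its measure of
maximal entropy~\cite{Obata2020} and, in recent preprints, on the positivity
of its metric entropy~\cite{OpenAI2026,Slijepcevic2026}, but these do not
describe the rare points of very high curvature.  To our knowledge it has not
been shown, for any fixed smooth chaotic map, that most sharp bends of a long
material line obey the law.

Here we show this for the standard map at all large parameter values, and for
sine flows of large amplitude in every dimension.  We obtain the range and
accuracy of the law, a bound on the proportion of exceptions, and upper and
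lower bounds on the tail of the curvature.  The idea is that a parabola is the
quickest way of making curvature.  We first derive a criterion for a single
bend, valid in any smooth flow, which says that a bend violating the law is
much blunter than its age would allow.  We then show that old bends are rare,
and finally that young bends of nearly the greatest possible sharpness are
plentiful.  Degenerate bends are therefore outnumbered, and there is no need
to rule them out.

\section{Stretching and Curvature along a Line}
\label{sec:kinematics}

Consider a material line in~$\mathbb{R}^d$, $d\ge2$, advected by a sequence of
smooth maps.  Let~$\gamma_n(\sigma)$ be the position at time~$n$ of the fluid
element with label~$\sigma\in[0,1]$, and let~$L_n$ be the length of the line.
We take~$\gamma_0$ to be~$C^\infty$, with constant nonzero speed, on a
neighborhood of~$[0,1]$.  The stretching (up to a constant factor) and the
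curvature are
\begin{equation}
  \Lambda = |\gamma_n'|,\qquad
  \kappa = |W|/\Lambda^3,\qquad
  W := \gamma_n'\wedge\gamma_n''.
  \label{eq:defs}
\end{equation}
In three dimensions the bivector~$W$ is the cross product.  Its direction
gives the osculating plane.

By~\eqref{eq:defs} we have~$\Lambda=|W|^{1/3}\kappa^{-1/3}$, so the $-1/3$ law
is the statement that~$|W|$ is constant.  It has content only on an arc along
which~$\Lambda$ changes appreciably.  We shall say that the point~$\sigma_0$
\emph{obeys the law with range~$U\ge1$ and tolerance~$\theta\in(0,1]$} if it
lies in an interval~$[\sigma_-,\sigma_+]$ such that
\begin{equation}
  \Lambda(\sigma_\pm)\ge U\Lambda(\sigma_0),\qquad
  |W(\sigma)-W(\sigma_0)|\le\theta\,|W(\sigma_0)|
  \quad\text{for } \sigma_-\le\sigma\le\sigma_+ .
  \label{eq:law}
\end{equation}
(The interval may reach slightly past the ends of~$[0,1]$.)  On this
arc~$\kappa\Lambda^3$ is constant to within a relative error~$\theta$, while
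the curvature drops on both sides by a factor of at least~$U^3/2$.  Since we
have constrained~$W$ itself, the osculating plane is nearly constant too
when~$\theta$ is small.

We sample the line by arc length.  Let~$\Pn(\ks)$ be the fraction of its
length on which~$\kappa\ge\ks$.  Let~$\Fn(\ks;U,\theta)$ be the proportion
\emph{of that part} which does not obey the law with range~$U$ and
tolerance~$\theta$.

\section{Results for Two Prototypical Systems}
\label{sec:results}

Our first system is the standard map, in the form used in
Ref.~\cite{Thiffeault2004},
\begin{equation}
  x_{n+1}=x_n+y_{n+1},\qquad y_{n+1}=y_n+(K/2\pi)\sin(2\pi x_n).
  \label{eq:stdmap}
\end{equation}
The second is the sine flow in~$d$ dimensions.  At each time step one
Cartesian coordinate is sheared by the sine of the coordinate changed just
before, in cyclic order.  With~$q:=d-1$, and~$u_n$ the coordinate most
recently changed,
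\begin{equation}
  u_{n+1}=u_{n-q}+(K/2\pi)\sin(2\pi u_n+\phi_n).
  \label{eq:sineflow}
\end{equation}
The phases~$\phi_n$ form an arbitrary given sequence, which may be constant.
For~$d=2$ this is the familiar flow of alternating shears.

Both systems can be written as
\begin{equation}
  x_{j+1}+x_{j-q}=g_j(x_j),\qquad
  g_j(x)=\lambda x+(K/2\pi)\sin(2\pi x+\varphi_j),
  \label{eq:rec}
\end{equation}
with state~$(x_j,\dots,x_{j-q})\in\mathbb{R}^d$ at time~$j$.
For~\eqref{eq:stdmap} we have~$q=1$, $\lambda=2$ and~$y_j=x_j-x_{j-1}$.
For~\eqref{eq:sineflow} we have~$\lambda=0$ and~$x_j=\pm u_j$, with opposite
signs at~$j$ and~$j+d$.  In either case physical lengths are given by a fixed
Euclidean norm on the state, within a factor of two of the usual one.

Some condition on the initial line is needed, since an invariant circle inside
an island is never folded.  We assume only that
\begin{equation}
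  L_n/K^{n/2}\quad\text{is unbounded.}
  \label{eq:growth}
\end{equation}
We shall see that any line containing what we call a strand grows at least
like~$(K/20)^n$, and so satisfies~\eqref{eq:growth}.  For the standard map,
every horizontal segment~$0\le x\le1$ is a strand.

Our main result is the following, where
\begin{equation}
  \alpha:=\frac{d-1}{d+1},\qquad\text{so that}\qquad \frac1\alpha=1+\frac2q .
\end{equation}
\emph{For every~$d\ge2$ and~$\varepsilon>0$ there is a~$K_0$ with the
following property.  Take either system with any~$K\ge K_0$, and any initial
line satisfying~\eqref{eq:growth}.  Then there are constants~$C$ and~$n_1$
such that}
\begin{gather}
  C^{-1}\,\ks^{-1-\alpha-\varepsilon}\ \le\ \Pn(\ks)\ \le\
  C\,\ks^{-1-\alpha+\varepsilon},
  \label{eq:tail}\\[4pt]
  \Fn(\ks;U,\theta)\ \le\ C\,\ks^{\varepsilon}
  \left(\frac{U^3}{\theta^{3/2}\,\ks}\right)^{\alpha/2},
  \label{eq:main}
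\end{gather}
\emph{for all~$n\ge n_1$, $1\le\ks\le K^{n/(2d)}$, $U\ge1$
and~$0<\theta\le1$.}

The constant~$C$ does not depend on time, and the upper limit on~$\ks$
disappears as~$n\to\infty$.  For fixed range and tolerance, the proportion of
exceptions thus decays at least like~$\ks^{-1/6+\varepsilon}$ for the standard
map, and like~$\ks^{-1/4+\varepsilon}$ for the three-dimensional sine flow.

The range and tolerance may also improve with the sharpness of the bend.
Fix~$0<\delta<1/3$ and take~$\varepsilon=\alpha\delta/2$.  Then
\eqref{eq:main} gives~$\Fn\le C\ks^{-\alpha\delta/4}$ for each of the choices
\begin{equation}
  U=\ks^{1/3-\delta},\quad\theta=\ks^{-\delta};
  \qquad\qquad
  U=2,\quad\theta=\ks^{-2/3+\delta}.
\end{equation}
The first says that the law persists while the curvature falls by a factor of
order~$\ks^{1-3\delta}$.  The second says that close to the bend the relative
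deviation from the law is typically at most~$\ks^{-2/3+\delta}$.

The exponent~$1+\alpha=2d/(d+1)$ in~\eqref{eq:tail} is~$4/3$ in two dimensions
and~$3/2$ in three.  It is the value given by the fold model of
Ref.~\cite{Bentkamp2022} if the Lyapunov exponents are set to~$\log K$
and~$-q^{-1}\log K$ and their fluctuations are ignored.

The remaining sections prove~\eqref{eq:tail} and~\eqref{eq:main}.  We fix
\begin{equation}
  \beta:=\min(\varepsilon/8,\ 1/10,\ 1-\alpha),
\end{equation}
and ``large~$K$'' means large in terms of~$d$ and~$\beta$ only.  The
letters~$C$ and~$c$ denote positive constants that may depend on the system
(including~$K$), on~$\beta$ and on the initial line, but not on the times~$n$
and~$m$ or on~$\ks$, $U$, $\theta$.  Constants with a subscript, such as~$C_0$
or~$c_r$, are independent of~$K$, the phases and the line.

\section{A Criterion for a Single Bend}
\label{sec:single}

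In this section the flow is arbitrary, and need not be incompressible.  We
reset the time and the label, and follow a short piece of line for~$m$ steps.
Let~$\gamma_{j+1}=F_j\circ\gamma_j$ for~$0\le j<m$, where the first three
derivatives of each diffeomorphism~$F_j$ have norm at most~$A\ge1$.  Suppose
that the first three derivatives of~$\gamma_0$ have norm at most~$1$
on~$[-1,1]$.  We examine the point~$\sigma=0$, and write
\begin{equation}
  v=\gamma_m'(0),\qquad w=\gamma_m''(0),\qquad
  \Lambda_0=|v|,\qquad \kappa_0=|v\wedge w|/\Lambda_0^3 .
\end{equation}
Let~$P$ be the largest of the numbers~$1,|\gamma_0'(0)|,\dots,|\gamma_m'(0)|$.
Choose~$B\ge1$ and~$M$ such that
\begin{equation}
  P\le B\Lambda_0,\qquad M\ge\max\bigl((8A)^m,B\bigr),
  \qquad\text{and put}\quad H:=MB^2 .
  \label{eq:MB}
\end{equation}
Thus~$M$ bounds the expansion and~$B$ the contraction.

We first bound the higher derivatives on an interval~$|\sigma|\le s$
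with~$s^2MP\le1$.  Let~$a_j$ and~$b_j$ be the maxima of~$|\gamma_j''|$
and~$|\gamma_j'''|$ there.  Suppose that~$a_j\le(5A)^jP$, as is true
for~$j=0$.  Then~$s^2a_j\le1$, and since~$|\gamma_j'(0)|\le\min(A^j,P)$,
\begin{equation}
  |\gamma_j'|^2\le 2A^jP+2s^2a_j^2\le4(5A)^jP,\qquad
  |\gamma_j'|\le \tilde P:=P(1+sM).
\end{equation}
The chain rule now gives
\begin{align}
  a_{j+1}&\le A\bigl(a_j+\max|\gamma_j'|^2\bigr)\le(5A)^{j+1}P,\\
  b_{j+1}&\le A\bigl(b_j+3\tilde Pa_j+\tilde P\max|\gamma_j'|^2\bigr)
  \le A\bigl(b_j+7(5A)^jP\tilde P\bigr).
\end{align}
By induction~$b_j\le(8A)^jP\tilde P$, and hence
\begin{equation}
  a_m\le MP,\qquad b_m\le MP^2(1+sM).
  \label{eq:derivs}
\end{equation}
A first consequence is that~$H$ bounds the curvature,
\begin{equation}
  \kappa_0\le MP/\Lambda_0^2\le MB^2=H.
  \label{eq:maxcurv}
\end{equation}

Now suppose that the curvature satisfies
\begin{equation}
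  \kappa_0\ \ge\ 6\,U\,\theta^{-1/2}\,H^{2/3},
  \label{eq:criterion}
\end{equation}
so that~$\zeta:=UH^{2/3}/\kappa_0\le\theta^{1/2}/6$.  We
take~$s=3U\Lambda_0/|w|$.  Because~$|w|\ge\kappa_0\Lambda_0^2$,
\begin{equation}
  s\le\frac{3U}{\kappa_0\Lambda_0}\le\frac{3UB}{\kappa_0P},\qquad
  s^2MP\le\frac{9U^2H}{\kappa_0^2}\le9\zeta^2\le1,
\end{equation}
and~\eqref{eq:derivs} applies.  We compare the line with the parabola whose
tangent is~$v+\sigma w$.  The smallest speed on that parabola
is~$\Lambda_{\min}=|v\wedge w|/|w|\le\Lambda_0$.  The relevant small quantity
is
\begin{equation}
  \vartheta:=\frac{b_ms^2}{\Lambda_{\min}}
  =\frac{3Ub_ms}{\kappa_0\Lambda_0^2}
  \le\frac{9U^2b_m}{\kappa_0^2\Lambda_0^3}
  \le\frac{9U^2MB^3}{\kappa_0^2}+\frac{27U^3M^2B^4}{\kappa_0^3}
  \le9\zeta^2+27\zeta^3\le\frac\theta2,
\end{equation}
where we used~$MB^3\le H^{4/3}$, which follows from~$B\le M$.  By Taylor's
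theorem,
\begin{equation}
  |\gamma_m'(\sigma)-v-\sigma w|\le\tfrac12\vartheta\Lambda_{\min}
  \le\tfrac14\theta\,|v+\sigma w|,\qquad|\sigma|\le s,
  \label{eq:parabola}
\end{equation}
so the arc is close to the parabola everywhere, including at its tip.

It follows that~$|\gamma_m'(\pm s)|\ge(3U-\frac54)\Lambda_0\ge U\Lambda_0$,
and that~$|\gamma_m'|\le(3U+\frac54)\Lambda_0\le\frac32s|w|$ on the whole arc.
Since~$W'=\gamma_m'\wedge\gamma_m'''$, we also have
\begin{equation}
  |W(\sigma)-W(0)|\le\tfrac32\,b_ms^2|w|=\tfrac32\vartheta\,|W(0)|
  \le\theta\,|W(0)|.
\end{equation}
This is~\eqref{eq:law}, and we have the result of this section: \emph{every
point satisfying~\eqref{eq:criterion} obeys the law with range~$U$ and
tolerance~$\theta$}.  Nothing was assumed about the shape of the bend or about
its torsion.

We shall also need the length of such a bend.  If~$\kappa_0\ge17H^{2/3}$ we
may take~$U=2$ and~$\theta=1/2$.  The arc then has a part on which the speed
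goes from~$\Lambda_0$ to~$2\Lambda_0$ while staying between these values.
By~\eqref{eq:derivs} that part has length at least~$\Lambda_0^2/(MP)\ge1/H$.
Hence
\begin{equation}
  \kappa_0\ge17H^{2/3}\quad\Longrightarrow\quad
  \kappa\ge\kappa_0/16\ \text{ on an arc of length at least }1/H.
  \label{eq:arclength}
\end{equation}

The exponent~$2/3$ in~\eqref{eq:criterion} cannot be lowered.  Apply the
map~$\mathrm{diag}(R^{-1},R)$, with~$R$ large, to the
curve~$\frac12(\sigma,\sigma^3/6)$.  At~$\sigma=1/R$ we can take~$H$ of
order~$R^3$, and the curvature is of order~$R^2$.  But~$|W|=|\sigma|/4$
vanishes where the stretching is least, so the law fails at that point
for~$U=2$ and every~$\theta<1$.

We now specialize to~\eqref{eq:rec}, for which~$A=C_0K$.  A tangent vector
satisfies $\xi_{j-q}=g_j'(x_j)\,\xi_j-\xi_{j+1}$.  Going back~$q$ steps, each
new component is given by this formula directly in terms of the components we
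started from.  The largest component therefore grows by at most a factor~$2K$
in~$q$ backward steps.  If~$|\gamma_0'(0)|\ge c$, we can thus
take~$B=C(2K)^{m/q}$ and~$M=C(8A)^m$.  For large~$K$,
Eqs.~\eqref{eq:maxcurv}, \eqref{eq:criterion} and~\eqref{eq:arclength} then
apply with~$H$ replaced by
\begin{equation}
  H_m:=C\,K^{(1+\beta)m/\alpha}.
  \label{eq:Hm}
\end{equation}

\section{The Age of a Bend}
\label{sec:age}

The criterion would be of little use if~$m$ had to be counted from the initial
time.  Fortunately the flow keeps producing long, smooth pieces of line, and
at each of these we can restart the clock.  To keep track of them we combine
Yomdin's subdivision by polynomial approximation~\cite{Yomdin1987,Burguet2012}
with a growth argument of the kind used for billiards~\cite{Chernov2006}.

A \emph{strand} at time~$j$ is an arc on which~$x_j$ runs monotonically
between two consecutive integers, and on which~$x_{j-i}=h_i(x_j)$
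for~$1\le i\le q$, with~$|h_i'|,|h_i''|,|h_i'''|\le1$.  Subtracting integers
from the coordinates, we may assume~$x_j\in[0,1]$ and~$|h_i|\le1$.  Choose a
window~$Y_j\subset[0,1]$ of length~$1/10$, centered at a point
where~$|\cos(2\pi x+\varphi_j)|=1$, so that~$|g_j'|\ge0.9K$ on it.  We call
an integer~$\omega_j$ a \emph{digit} if
\begin{equation}
  [\omega_j-1,\omega_j+2]\subset g_j(Y_j).
  \label{eq:digit}
\end{equation}
The digits are consecutive, and there are at least~$K/20$ of them.

For each digit, the function~$g_j-h_q-\omega_j$, which is~$x_{j+1}$ up to an
integer, maps a part of~$Y_j$ onto~$[0,1]$.  Its slope is at least~$K/2$ in
magnitude and its next two derivatives are~$\mathrm{O}(K)$.  The first three
derivatives of its inverse are therefore~$\mathrm{O}(1/K)$, and so are those
of the~$h_i$ composed with that inverse.  Each digit thus yields a strand at
time~$j+1$.  If~$\Str_j$ is the largest number of nonoverlapping strands at
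time~$j$, then
\begin{equation}
  \Str_{j+1}\ge(K/20)\,\Str_j,\qquad \Str_j\le L_j .
  \label{eq:strands}
\end{equation}

Strands miss the bends, so we also need a partition of the whole line.  Fix an
integer~$r\ge4$ with~$2/r+6/(r-2)\le\beta/2$.  For an interval~$I$ of labels,
let~$3I$ be the concentric interval three times as long, and put
\begin{equation}
  \|u\|_I:=\max_{1\le i\le r}\ |I|^i\,\sup_{3I}|u^{(i)}|.
\end{equation}
The \emph{charts} at time~$0$ are equal dyadic subintervals of~$[0,1]$, short
enough that~$\|x_j\|_I\le1$ for~$-q\le j\le0$.  The children of a chart~$I$ at
time~$j$ are the maximal dyadic intervals~$J\subset I$
with~$\|x_{j+1}\|_J\le1$.  These are the charts at time~$j+1$.  On every
chart, all~$d$ current coordinates have norm at most~$1$.  By the chain
rule~$\|x_{j+1}\|_I\le G:=C_rK$, so every child has~$|J|\ge|I|/(2G)$.

We call the child~$J$ \emph{regular} if~$|J|\min_J|x_{j+1}'|\ge c_r$, for a
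small constant~$c_r$.  We claim that, for large~$K$,
\begin{equation}
  \text{a chart has at most } D:=K^{2/r}\text{ irregular children.}
  \label{eq:irregular}
\end{equation}
To see this, rescale so that~$|I|=1$ and write~$u=x_{j+1}$.  Let~$h$ be a
power of two with~$tG^{-1/r}\le h<2tG^{-1/r}$, where~$t$ is small in terms
of~$r$.  At most~$1/h$ children have length~$h$ or more.  For any other
child~$J$, the dyadic interval~$J^*\supset J$ of twice its length lies in one
of the~$1/h$ dyadic intervals~$I'$ of length~$h$.  Let~$f$ be the Taylor
polynomial of~$u'$, of degree~$r-2$, at the center of~$I'$.  On~$3I'$,
\begin{equation}
  h^i\,|u^{(i)}-f^{(i-1)}|\le G(2h)^r\le(4t)^r,\qquad1\le i\le r.
  \label{eq:taylor}
\end{equation}
By maximality~$\|u\|_{J^*}>1$.  All norms on polynomials of bounded degree are
equivalent, so for small~$t$ we get~$|J^*|\sup_{3J^*}|f|\ge c_r'$, with~$c_r'$
independent of~$t$.

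If no complex zero of~$f$ lies within a distance~$|J^*|$ of~$3J^*$, then~$|f|$
varies on~$3J^*$ by at most a factor~$4^r$.  In that case~\eqref{eq:taylor}
shows that~$J$ is regular, with~$c_r=4^{-r-1}c_r'$, once~$t$ is small enough.
For each~$I'$ this leaves~$\mathrm{O}(r)$ intervals of each length, and there
are~$\mathrm{O}(\log G)$ possible lengths.  The number of irregular children
is thus~$\mathrm{O}(rh^{-1}\log G)$, which proves~\eqref{eq:irregular}.

Every regular chart at time~$j$ contains a strand at time~$j+1$.  Indeed,
$x_j$ covers monotonically an interval of length~$c_r$, and the other
coordinates are functions of~$x_j$ with three derivatives bounded in terms
of~$r$.  A subinterval of length~$c_r/4$ keeps a distance~$c_r/4$ from the
zeros of~$\cos(2\pi x+\varphi_j)$.  There~$|g_j'|$ is at least a fixed
multiple of~$K$, and for large~$K$ the argument leading
to~\eqref{eq:strands} applies.

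If no strand ever appeared, no chart would be regular.  Since the arc
belonging to a chart has bounded length, \eqref{eq:irregular} would then
give~$L_n\le CD^n$, contrary to~\eqref{eq:growth}.  So there is a strand at
some time~$n_0$.  From now on we take~$n\ge n_0$.

We define the \emph{age} of a chart at time~$n$ to be the least~$m\ge0$ for
which its ancestor at time~$n-m$ is regular, or~$n$ if there is no such
ancestor.  For~$m<n$ there are at most~$\Str_{n-m+1}D^m$ charts of age~$m$,
and for~$m=n$ there are at most~$CD^n$.  By~\eqref{eq:strands}, both numbers
are at most~$C(20D/K)^m\Str_{n+1}$.  Summing over~$m$, we find
\begin{equation}
  c\,L_n\le\Str_{n+1}\le L_{n+1}\le A\,L_n,
  \label{eq:SL}
\end{equation}
and therefore
\begin{equation}
  \#\{\text{charts of age }m\text{ at time }n\}\le C\,L_n\,(20D/K)^m .
  \label{eq:agecount}
\end{equation}

Next we bound the total curvature~$\int\kappa\Lambda\dint\sigma$ of a chart of
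age~$m$.  Rescale the chart to unit length.  The first~$r$ derivatives
of~$\gamma_n$ are then bounded.  Allowing for contraction and for~$m$
subdivisions, the speed is at least
$c(2G)^{-m}(2K)^{-m/q}\ge s:=cK^{-3m}$.  Cut the chart into at
most~$Cs^{-2/(r-2)}$ pieces, on each of which there is a vector polynomial~$f$
of degree at most~$r-2$ with~$|\gamma_n'-f|\le s^2/2$
and~$|\gamma_n''-f'|\le s^2/2$.

The gradient of~$|v\wedge w|/|v|^2$ is at most~$C/s^2$ when~$|v|\ge s/2$
and~$w$ is bounded.  So the total curvature of a piece differs by at most~$C$
from~$\int|f\wedge f'|/|f|^2\dint\sigma$, which is the length of the
curve~$f/|f|$.  That length is bounded, because each component of~$f/|f|$ is
either constant or has at most~$3r$ critical points.  The chart therefore has
total curvature at most~$CK^{6m/(r-2)}$.  With~\eqref{eq:agecount} and our
choice of~$r$, this gives
\begin{equation}
  \int_{\text{age}\,\ge\,m}\kappa\Lambda\dint\sigma
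  \ \le\ C\,L_n\,K^{-(1-\beta)m}.
  \label{eq:oldbends}
\end{equation}
In particular, taking~$m=0$, the mean curvature of the line stays bounded.

We can now apply the criterion of Section~\ref{sec:single} to a point of
age~$m$, starting at time~$n-m$.  Its hypotheses hold after an affine change
of label, because the norms of the ancestor~$I$ are controlled on all of~$3I$.
By~\eqref{eq:Hm} and~\eqref{eq:oldbends}, for any~$X>0$ the charts
with~$H_m\ge X$ have total curvature at most~$CL_nX^{-\alpha'}$, where
\begin{equation}
  \alpha':=\alpha\,\frac{1-\beta}{1+\beta}\ \ge\ \alpha-2\beta .
\end{equation}
A point with~$\kappa\ge\ks$ has~$H_m\ge\ks$, by~\eqref{eq:maxcurv}.  If it
also fails to obey the law, then it violates~\eqref{eq:criterion}, so
that~$H_m\ge(\ks\theta^{1/2}/6U)^{3/2}$.  The length of a set on
which~$\kappa\ge\ks$ is at most its total curvature divided by~$\ks$.  We
conclude that
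\begin{align}
  \Pn(\ks)&\le C\,\ks^{-1-\alpha+2\beta},
  \label{eq:upper}\\
  \Pn(\ks)\,\Fn(\ks;U,\theta)&\le C\,\ks^{-1+3\beta}
  \left(\frac{U}{\theta^{1/2}\ks}\right)^{3\alpha/2}.
  \label{eq:upperbad}
\end{align}
To turn~\eqref{eq:upperbad} into a statement about most sharp bends, we must
show that~\eqref{eq:upper} is nearly attained.

\section{A Family of Neighboring Bends}
\label{sec:family}

A strand is folded where it crosses a critical point of~$g_j$.  The fold then
sharpens at nearly the greatest possible rate, for as long as its tip avoids
the critical points.  We have no control over the orbit of any one tip.
However, the line has many neighboring folds with different pasts, and in this
section we work out how the future of a tip depends on its past.

Let~$Q\ge20$ be a large integer, to be fixed in terms of~$d$ alone, and
let~$K$ be large in terms of~$Q$.  We put
\begin{equation}
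  \mu:=K/Q^5,\qquad \tau:=8/K,\qquad \ell:=2qm,
\end{equation}
where~$m\ge1$.  Let~$N$ be the power of~$Q$ with~$K/Q^2<N\le K/Q$.  We shift
the origin of time so that the final time is~$m$, and fix one strand at
time~$-\ell$.  For each~$j$ with~$-\ell\le j\le-1$ we retain~$N$ consecutive
digits.

Each of the~$N^\ell$ \emph{itineraries}
$\omega=(\omega_{-\ell},\dots,\omega_{-1})$ gives a strand at time~$0$, and
these strands do not overlap.  We parametrize them by~$a=x_0\in[0,1]$.  Up to
integers, their orbits satisfy
\begin{equation}
  x_{j+1}+x_{j-q}=g_j(x_j)-\omega_j,\qquad j\ge-\ell,
  \label{eq:recdigits}
\end{equation}
with~$x_j\in Y_j$ for~$-\ell\le j<0$, and~$\omega_j:=0$ for~$j\ge0$.  This is
the coding of the anti-integrable limit~\cite{Aubry1990}.  The same
construction solves~\eqref{eq:recdigits} for real~$\omega_j$
satisfying~\eqref{eq:digit}, and the solution is continuous in~$\omega$.

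Write~$V_j=g_j'(x_j)$, $\xi_j=\partial_ax_j$ and~$\chi_j=\partial_a^2x_j$, so
that
\begin{equation}
  \xi_{j+1}+\xi_{j-q}=V_j\xi_j,\qquad
  \chi_{j+1}+\chi_{j-q}=V_j\chi_j+g_j''(x_j)\,\xi_j^2 .
  \label{eq:var}
\end{equation}
We have~$\xi_0=1$, $|\xi_j|\le2/K$ for~$j<0$, and~$|\chi_j|\le1$
for~$-q\le j\le0$.

We shall use a maximum principle several times.  Suppose that
$z_{j+1}+z_{j-q}-v_jz_j=f_j$ on a finite range of~$j$, with~$|v_j|\ge v>2$.
Let~$w_j\ge0$ be a \emph{barrier}, meaning that on this range
\begin{equation}
  v\,w_j\ge w_{j+1}+w_{j-q}+|f_j|,
  \label{eq:barrier}
\end{equation}
and that~$w_j\ge|z_j|$ at the outside sites that enter the equations.
Then~$|z_j|\le w_j$ throughout, since a positive maximum~$e$ of~$|z_j|-w_j$
would satisfy~$ve\le2e$.

We first follow a single fold.  Let~$I_0$ be an interval of length~$1/10$
centered at a zero of~$\cos(2\pi a+\varphi_0)$ in~$[\frac14,\frac34]$, and
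define
\begin{equation}
  I_k(\omega):=\{a\in I_0:\ |\xi_j|\le K^{j/4}\ \text{ for }1\le j\le k\}.
\end{equation}
We say that~$\omega$ \emph{survives to time~$k$} if~$|V_j|\ge\mu$
on~$I_j(\omega)$ for~$1\le j<k$.  In that case we claim that~$I_k$ is an
interval, that~$\xi_k$ maps it monotonically onto~$[-K^{k/4},K^{k/4}]$, and
that on it
\begin{equation}
  |\chi_1|\ge K,\qquad|\chi_{j+1}|\ge(\mu/2)\,|\chi_j|\quad(1\le j<k).
  \label{eq:chi}
\end{equation}
For~$k=1$ this holds because~$|g_0''|\ge5K$ on~$I_0$, while at the two
ends~$g_0'$ has opposite signs and magnitude at least~$K/4$.

Suppose that the claim holds for~$k$, and that~$|V_k|\ge\mu$ on~$I_k$.
Since~$|\chi_k|\ge K^{(k+1)/2}$, we
have~$|g_k''|\,\xi_k^2\le2\pi K^{1/2}|\chi_k|$ there.  Then~\eqref{eq:var}
gives~$|\chi_{k+1}|\ge(\mu/2)|\chi_k|$, so~$\xi_{k+1}$ is monotonic on~$I_k$.
At the two ends it has opposite signs and magnitude at
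least~$(\mu-1)K^{k/4}>K^{(k+1)/4}$.  The claim follows by induction.

Two estimates come with it.  Since~$|I_k|\le2K^{k/4}/K^{(k+1)/2}$,
\begin{equation}
  x_k\ \text{ varies by at most }2K^{-1/2}\text{ on }I_k(\omega).
  \label{eq:osc}
\end{equation}
Also, $\xi_k$ has a single zero in~$I_k$, which we call the \emph{tip}.  At
the tip, the barrier~$(2/\mu)^{j/q}$ on the range~$1\le j<k$ gives
\begin{equation}
  |\xi_j|\le(2/\mu)^{j/q},\qquad0\le j\le k.
  \label{eq:xidecay}
\end{equation}

To measure the influence of the digits on the tip we use the adjoint equation,
with the~$V_j$ evaluated along the orbit of the tip.  Set~$\eta_j=0$
outside~$-\ell\le j<k$, and solve
\begin{equation}
  \eta_{k-1}=1,\qquad
  \eta_{j-1}+\eta_{j+q}=V_j\eta_j\quad(-\ell\le j<k,\ \ j\ne0).
  \label{eq:adjoint}
\end{equation}
The equations with~$j>0$ determine~$\eta_{k-2},\dots,\eta_0$ in turn, with
\begin{equation}
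  (\mu/2)\,|\eta_j|\le|\eta_{j-1}|\le2K\,|\eta_j|,\qquad1\le j<k.
  \label{eq:etafuture}
\end{equation}
Those with~$j<0$ are diagonally dominant, and determine the rest.

We call the sites~$-iq\le j<-iq+q$ \emph{block}~$i$, and let~$e_i$ be the
largest~$|\eta_j|$ in that block.  The past consists of blocks~$1$ to~$2m$,
and~$e_0=|\eta_0|$.  If~$e^*$ is the largest~$|\eta_j|$ in the blocks
beyond~$i$, then~\eqref{eq:adjoint} gives $(K/2)e^*\le e^*+\max(e^*,e_i)$, so
that~$e^*\le\tau e_i$.  Solving~\eqref{eq:adjoint} for~$\eta_{j+q}$ then
bounds~$e_i$ in terms of~$e_{i+1}$.  Together,
\begin{equation}
  e_i/(2K)\le e_{i+1}\le\tau\,e_i,\qquad0\le i<2m.
  \label{eq:etapast}
\end{equation}

A \emph{cell} of type~$(p,\nu)$, with~$\nu\in\{Q,Q^2,\dots,N\}$, is a set of
itineraries of the following form.  The digits in blocks~$1,\dots,p-1$ are
prescribed.  Each digit in block~$p$ is confined to a run of~$\nu$ consecutive
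values.  The earlier digits are free.  If an itinerary in the cell survives to
time~$k$, we define its \emph{spread} at time~$k$ in that cell to be
\begin{equation}
  E:=\nu\,e_p .
\end{equation}

Now let~$p<2m$.  Suppose that some~$\bar\omega$ in the cell survives to
time~$k$, with tip~$\bar a$ and spread~$E\le1$.  Let~$\omega$ be any itinerary
in the convex hull of the cell; it need not survive.  We denote by~$\Delta$
the difference between quantities evaluated at~$(\omega,\bar a)$ and
at~$(\bar\omega,\bar a)$, so that~$\Delta x_0=\Delta\xi_0=0$.  Bars, and the
coefficients~$\eta_j$, refer to~$\bar\omega$.  The differences satisfy
\begin{align}
  \Delta x_{j+1}+\Delta x_{j-q}-\tilde V_j\,\Delta x_j&=-\Delta\omega_j,
  \label{eq:dx}\\
  \Delta\xi_{j+1}+\Delta\xi_{j-q}-V_j\,\Delta\xi_j
  &=(V_j-\bar V_j)\,\bar\xi_j,
  \label{eq:dxi}
\end{align}
where~$\tilde V_j$ is the value of~$g_j'$ at some point between~$x_j$
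and~$\bar x_j$.

In the past~$|\Delta x_j|$ and~$|\Delta\xi_j|$ are at most~$1$, and~$|V_j|$
and~$|\tilde V_j|$ are at least~$K/2$.  Take~$w_j=\nu\tau^{p-i+1}$ in
block~$i$ for~$1\le i\le p$, with~$w_j=1$ in block~$p+1$ and~$w_0=0$.  This is
a barrier for~\eqref{eq:dx} on~$-pq\le j\le-1$.  The source in~\eqref{eq:dxi}
is then at most~$4\pi w_j$, and~$w_j$ is a barrier for that equation too.
Hence
\begin{equation}
  |\Delta x_j|,\ |\Delta\xi_j|\le\nu\,\tau^{p-i+1}
  \qquad\text{in block }i,\quad1\le i\le p.
  \label{eq:pastdiff}
\end{equation}

Let~$\rho:=\nu\tau^p\le1$ be the value of this bound in block~$1$, and
let~$y:=\nu(2K)^{-p}$.  From~$y\le(2K)^{1-p}$ we
get~$\rho=16^py\le16\,y^{9/10}$ for large~$K$.  From~$E\le1$,
\eqref{eq:etafuture} and~\eqref{eq:etapast} we get~$y\le(2/\mu)^{k-1}$.
Therefore
\begin{equation}
  \rho\le K^{-4(k-1)/5},
  \label{eq:rho}
\end{equation}
the case~$k=1$ being trivial.  We now iterate~\eqref{eq:dx}
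and~\eqref{eq:dxi} forward, using~$|\bar\xi_j|\le1$, to find
\begin{equation}
  |\Delta x_j|,\ |\Delta\xi_j|\le(8K)^{j-1}\rho\le K^{(j-1)/4},
  \qquad1\le j\le k.
\end{equation}
Thus~$|\xi_j|\le K^{j/4}$ at~$(\omega,\bar a)$, which means
that~$\bar a\in I_k(\omega)$.

For a sharper estimate of~$\Delta x_k$, define
\begin{equation}
  T_j:=\Delta x_{j+1}+\Delta x_{j-q}-\bar V_j\,\Delta x_j
  =-\Delta\omega_j+R_j,\qquad|R_j|\le\pi K(\Delta x_j)^2 .
\end{equation}
Multiplying by~$\eta_j$ and summing by parts, we obtain
from~\eqref{eq:adjoint} and~$\Delta x_0=0$ the identity
\begin{equation}
  \Delta x_k=\sum_{j=-\ell}^{k-1}\eta_jT_j
  -\sum_{j=-\ell-q}^{-\ell-1}\eta_{j+q}\,\Delta x_j .
  \label{eq:identity}
\end{equation}
In the blocks beyond~$p$ we use~$|T_j|\le2K$.  By~\eqref{eq:etapast}, these
blocks and the last sum contribute at most~$33q\,e_p\le33qE/Q$.
By~\eqref{eq:etapast} and~\eqref{eq:pastdiff}, the remainders~$R_j$ in
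blocks~$1$ to~$p$ contribute at most
\begin{equation}
  \sum_{i=1}^p q\,(2K)^{p-i}e_p\,\pi K\nu^2\tau^{2(p-i+1)}
  \le128\pi q\,\frac{e_p\nu^2}{K}\le128\pi q\,\frac EQ .
\end{equation}
The past errors thus total at most~$C_1E/Q$, where~$C_1$ depends only on~$d$.
We take~$Q\ge2C_1$.

Since~$R_0=0$, only the remainders with~$1\le j<k$ are left, and we may
assume~$k\ge2$.  Suppose for the moment that
\begin{equation}
  |\Delta x_j|\le K^{-1/2}\quad(1\le j<k),\qquad|\Delta x_k|\le q+2 .
  \label{eq:bootstrap}
\end{equation}
Then~$|\tilde V_j|\ge\mu/2$ for~$1\le j<k$, and on this range the maximum
principle gives
\begin{equation}
  |\Delta x_j|\le\rho+(q+2)(4/\mu)^{k-j}\le\tfrac12K^{-1/2}.
\end{equation}
With~\eqref{eq:etafuture} and~\eqref{eq:rho} it follows that
\begin{equation}
  \sum_{j=1}^{k-1}|\eta_jR_j|
  \le2\pi(2K)^{k-1}\rho^2+64\pi(q+2)^2K/\mu^2\le K^{-1/2}.
\end{equation}
The identity~\eqref{eq:identity} now gives
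$|\Delta x_k|\le qE+C_1E/Q+K^{-1/2}\le q+1$.  So~\eqref{eq:bootstrap} implies
strictly stronger inequalities.  It holds at~$\omega=\bar\omega$, and by
continuity it holds on the whole segment from~$\bar\omega$ to~$\omega$.

We collect what has been shown.  \emph{If some~$\bar\omega$ in a cell
with~$p<2m$ survives to time~$k$ with spread~$E\le1$, then for every~$\omega$
in the cell}
\begin{gather}
  \bar a\in I_k(\omega),\qquad|\Delta x_j|\le K^{-1/2}\quad(1\le j<k),
  \label{eq:close}\\
  \Bigl|\Delta x_k+\sum_{j\,\in\,\text{block }p}\eta_j\,\Delta\omega_j\Bigr|
  \le C_1E/Q+K^{-1/2}.
  \label{eq:linear}
\end{gather}
The folds in such a cell travel together until time~$k$, and then fan out
almost linearly in the digits.

\section{Counting the Sharpest Bends}
\label{sec:count}

Because the tips fan out, only a few of them can land near a critical point at
any one time.  We discard those and continue with the others.  This resembles
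the exclusion of parameters by Benedicks and Carleson~\cite{Benedicks1991},
and the intersection of thick Cantor sets used by Duarte~\cite{Duarte1994}.
Here the map is fixed, and the past of the line plays the part of the
parameter.

A cell of type~$(p,\nu)$ with~$p<2m$ has~$Q^q$ \emph{subcells} of equal size,
obtained by cutting each of its runs into~$Q$ equal parts.  They are of
type~$(p,\nu/Q)$ if~$\nu>Q$, and of type~$(p+1,N)$ if~$\nu=Q$.  On passing to
a subcell, the spread of a given itinerary at a given time is multiplied
by~$1/Q$ in the first case.  In the second it is multiplied by at
least~$N/(2KQ)$, by~\eqref{eq:etapast}.  Both factors are at least~$Q^{-4}$.

For~$1\le k\le m$, call a cell \emph{$k$-good} if all its itineraries survive
to time~$k$ with spread at least~$Q^{-4}$.  The set of all itineraries, of
type~$(1,N)$, is $1$-good, because its spreads are at least~$N/(2K)$.  A good
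cell necessarily has~$p<2m$, since for~$p=2m$ the spread is at most
$\tau^{2m}(2K)^m=(128/K)^m<Q^{-4}$.

Consider a $k$-good cell with~$k<m$.  If all its spreads exceed~$1$, then all
its subcells are $k$-good.  Otherwise some~$\bar\omega$ in it has a spread~$E$
with~$Q^{-4}\le E\le1$.  We show that in this case at least half of the
subcells are $(k+1)$-good.

Choose a site in block~$p$ at which~$|\eta_j|=e_p$.  Arrange the subcells in
rows of~$Q$, the members of a row differing only in the run at that site.  We
apply~\eqref{eq:osc}, \eqref{eq:close} and~\eqref{eq:linear}, noting
that~$3K^{-1/2}\le Q^{-5}\le E/Q$.  For~$\omega$ in the $i$th subcell of a
row, and~$a\in I_k(\omega)$, they give
\begin{equation}
  \bigl|x_k-(x^*\pm iE/Q)\bigr|\le C_2E/Q,\qquad C_2:=C_1+q+1,
  \label{eq:row}
\end{equation}
where the number~$x^*$ and the sign are fixed along the row.

The set where~$|g_k'|<\mu$ is covered by intervals of length~$Q^{-5}\le E/Q$,
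with centers~$1/2$ apart.  We now fix~$Q\ge24(C_2+1)$.  The values
in~\eqref{eq:row} then span a length of at most~$2$, so they meet at most six
of these intervals.  Each interval is met by at most~$2C_2+2$ subcells of the
row.  We discard those subcells, which make up at most half of the row.  Every
itinerary in the others survives to time~$k+1$.

It remains to check their spreads.  Suppose that a retained itinerary had
spread at most~$1$ at time~$k+1$, in the original cell.  Apply~\eqref{eq:close}
at time~$k+1$, with this itinerary as the reference.  Its tip then lies
in~$I_k(\omega)$ for every~$\omega$ in the cell, and the corresponding values
of~$x_k$ differ by at most~$2K^{-1/2}$.  But by~\eqref{eq:row} the values at
the two ends of a row differ by at least~$E/2\ge Q^{-4}/2$, a contradiction.
So the spread exceeds~$1$ in the cell, and is at least~$Q^{-4}$ in the
subcell.  The retained subcells are therefore $(k+1)$-good.

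We repeat this subdivision until we reach cells that are $m$-good.  This must
happen along every branch, since good cells have~$p<2m$ and so cannot be
subdivided indefinitely.  Itineraries are lost only when~$k$ increases, and
then at most half of them.  Hence at least~$2^{-m}N^\ell$ itineraries survive
to time~$m$.

Each survivor gives a very sharp bend.  At its tip~$\xi_m=0$, so the
components~$\xi_{m-i}\chi_m$ of the wedge product show
that~$|v\wedge w|\ge c\,|v|\,|\chi_m|$.  For~$m\ge q$, Eqs.~\eqref{eq:chi}
and~\eqref{eq:xidecay} then give
\begin{equation}
  \kappa_0\ge c\,\frac{|\chi_m|}{|v|^2}\ge c\,(\mu/2)^{m+2m/q-2}
  \ge c\,K^{(1-\beta)m/\alpha}.
  \label{eq:tipcurv}
\end{equation}
Because~$\beta<1/5$, this exceeds~$17H_m^{2/3}$ for all~$m$ beyond
some~$m_0\ge q$.  We may thus apply~\eqref{eq:arclength}, starting from the
strand at time~$0$ with~$a$ suitably rescaled about the tip.  The image of
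each surviving strand contains an arc of length at least~$1/H_m$ on
which~$\kappa\ge\kappa_0/16$.

We return to the original time, in which these arcs are seen at time~$n$.  The
construction can be started from any strand at time~$n-m-\ell$.  If this time
exceeds~$n_0$, then by~\eqref{eq:SL} there are at
least~$cL_n(C_0K)^{-m-\ell}$ nonoverlapping strands to start from.  The number
of nonoverlapping arcs is therefore at least
\begin{equation}
  c\,L_n\,(C_0K)^{-m-\ell}\,2^{-m}\,(K/Q^2)^\ell\ \ge\
  c\,L_n\,K^{-(1+\beta)m}.
  \label{eq:number}
\end{equation}

Given~$\ks$, let~$m\ge m_0$ be the least integer for which the right-hand side
of~\eqref{eq:tipcurv} is at least~$16\ks$.  Then
$K^m\le C\ks^{\alpha/(1-\beta)}\le C\ks$.  For~$\ks\le K^{n/(2d)}$ we have
\begin{equation}
  m+\ell=(2d-1)\,m\le\Bigl(1-\frac1{2d}\Bigr)n+C,
\end{equation}
so that~$n-m-\ell>n_0$ for all~$n$ beyond some~$n_1$.
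Multiplying~\eqref{eq:number} by the length~$1/H_m$ of an arc, we arrive at
\begin{equation}
  \Pn(\ks)\ge c\,K^{-(1+\beta)(1+1/\alpha)m}
  \ge c\,\ks^{-(1+\alpha)(1+\beta)/(1-\beta)}
  \ge c\,\ks^{-1-\alpha-5\beta}.
  \label{eq:lower}
\end{equation}
Equations~\eqref{eq:upper} and~\eqref{eq:lower} give~\eqref{eq:tail}.
Dividing~\eqref{eq:upperbad} by~\eqref{eq:lower}, and recalling
that~$8\beta\le\varepsilon$, we obtain~\eqref{eq:main}.  This completes the
proof.

\section{Conclusion}

In the standard map and in sine flows of large amplitude, the $-1/3$ law
describes nearly all of the sharply curved part of a material line, however
long the line has been stirred.  The reason is a competition between bends of
different ages.  A bend that violates the law needs at least about~$3/2$ times
as long as the fastest parabolic bends to reach a given curvature, and during
the extra time the growing line makes exponentially many new ones.  Torsion
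does not alter this argument.  The same estimates show that the mean curvature
along the line stays bounded, whereas by~\eqref{eq:tail} its mean square grows
exponentially in time.

The value of~$K_0$ given by the proof is very large, and we make no claim for
the value~$K=50$ used in Ref.~\cite{Thiffeault2004}.  Nor have we shown that
the tail has an exact exponent at fixed~$K$, or that the
bound~\eqref{eq:main} on the exceptions is optimal.  The
criterion~\eqref{eq:criterion} holds in any smooth flow.  Extending the
statistical results to moderate stirring, as in the cellular flow, would
require a count of old and young bends that allows for large fluctuations of
the finite-time Lyapunov exponents.

\begin{thebibliography}{99}

\bibitem{Pope1988}
S.~B. Pope, Int. J. Eng. Sci. \textbf{26}, 445 (1988).

\bibitem{Drummond1991}
I.~T. Drummond and W.~M\"unch, J. Fluid Mech. \textbf{225}, 529 (1991).

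\bibitem{Schekochihin2002}
A.~Schekochihin, S.~Cowley, J.~Maron, and L.~Malyshkin, Phys. Rev. E
\textbf{65}, 016305 (2002).

\bibitem{Liu1996}
M.~Liu and F.~J. Muzzio, Phys. Fluids \textbf{8}, 75 (1996).

\bibitem{Cerbelli2000}
S.~Cerbelli, J.~M. Zalc, and F.~J. Muzzio, Chem. Eng. Sci. \textbf{55}, 363
(2000).

\bibitem{Sala2012}
M.~Sala and R.~Artuso, ``Oseledets' splitting of standard-like maps,''
arXiv:1203.4187.

\bibitem{Thiffeault2004}
J.-L. Thiffeault, ``Stretching and curvature of material lines in chaotic
flows,'' Physica D \textbf{198}, 169 (2004); arXiv:nlin/0204069.

\bibitem{Tang1996}
X.~Z. Tang and A.~H. Boozer, Physica D \textbf{95}, 283 (1996).

\bibitem{Leonard2009}
A.~Leonard, ``The universal structure of high-curvature regions of material
lines in chaotic flows,'' J. Fluid Mech. \textbf{622}, 167 (2009).

\bibitem{Bentkamp2022}
L.~Bentkamp, T.~D. Drivas, C.~C. Lalescu, and M.~Wilczek, ``The statistical
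geometry of material loops in turbulence,'' Nat. Commun. \textbf{13}, 2088
(2022); arXiv:2106.11622.

\bibitem{Duarte1994}
P.~Duarte, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11}, 359
(1994).

\bibitem{Obata2020}
D.~Obata, ``Uniqueness of the measure of maximal entropy for the standard
map,'' arXiv:2003.00236.

\bibitem{OpenAI2026}
OpenAI, ``Positive metric entropy for the standard map at large parameters,''
preprint (2026), github.com/openai/math.

\bibitem{Slijepcevic2026}
S.~Slijep\v{c}evi\'c, ``Positivity of metric entropy of the standard map at
large parameters,'' arXiv:2611.09361.

\bibitem{Yomdin1987}
Y.~Yomdin, Israel J. Math. \textbf{57}, 285 (1987).

\bibitem{Burguet2012}
D.~Burguet, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45}, 337 (2012).

\bibitem{Chernov2006}
N.~Chernov and R.~Markarian, \textit{Chaotic Billiards} (American Mathematical
Society, Providence, 2006).

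\bibitem{Aubry1990}
S.~Aubry and G.~Abramovici, Physica D \textbf{43}, 199 (1990).

\bibitem{Benedicks1991}
M.~Benedicks and L.~Carleson, Ann. of Math. \textbf{133}, 73 (1991).

\end{thebibliography}

\end{document}
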